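# Real spectral triples on the orthogonal quantum spheres of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equatorial Podleś sphere is the case $n=2$ of the orthogonal quantum spheres $S^n_q$. Equivariant isospectral Dirac operators with a real structure up to infinitesimals were known for $n=2,3,4$. We construct them for all $n\ge2$, with KO-dimension $n$ and nontrivial index pairing. The commutant property holds exactly after conjugation by $q^{\pm D/2}$. We determine the exact order of the untwisted defects, show that no equivariant real structure does better, and classify the admissible Dirac operators.

## 1. Results

Fix $0<q<1$ and $n\ge2$. Let $A=\mathcal O(S^n_q)$ be the orthogonal quantum sphere of [8]. It is a module $*$-algebra over $U=U_q(\mathfrak{so}(n+1))$.

### Previous work

- **$n=2$.** Dąbrowski, Landi, Paschke and Sitarz [1] constructed an equivariant Dirac operator with the round spectrum, and an equivariant $J$ for which the commutant and first-order conditions hold modulo infinitesimals. They also stated that $D$ is essentially unique. (Our $q$ is their $q^2$.) Dąbrowski, D'Andrea, Landi and Wagner [2] extended the construction to all Podleś spheres, proved regularity, and analysed the equivariant Dirac operators.
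- **$n=3$.** Here $S^3_q=SU_q(2)$, and the construction is due to Dąbrowski, Landi, Sitarz, van Suijlekom and Várilly [3].
- **$n=4$.** This is due to D'Andrea, Dąbrowski and Landi [4].

These proofs use explicit matrix coefficients. In higher dimensions there are the Fredholm modules of Hawkins and Landi [5] and the $SU_q(\ell+1)$-equivariant triples of Chakraborty and Pal on odd spheres [6]. There are also the isospectral operators of Neshveyev and Tuset on $q$-deformed groups and certain quotients by quantum subgroups [7]. To my knowledge, no analogue of the theorem of [1] was known on $S^n_q$ for any $n\ge5$.

### Statements

Below, $|D|$ has eigenvalues $\lambda_k=k+n/2$ for $k\ge0$, with spectral projections $P_k$. We call $k$ the *level* and put $F=\operatorname{sign}D$. Let $\mathcal B$ be the $*$-algebra of bounded operators $T$ such that $P_jTP_k=0$ whenever $|j-k|$ is large enough. Put
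$$\mathcal I_m=\{T\in\mathcal B:\ \|TP_k\|=O(k^mq^k)\}.$$
These are two-sided ideals of $\mathcal B$. An element $T\in\mathcal B$ is compact iff $\|TP_k\|\to0$. It is *smoothing* iff $\|TP_k\|$ decays faster than every power of $k$.

**Theorem A.** For every $n\ge2$ there are a $U$-equivariant spectral triple $(A,H,D)$ with faithful representation $\pi$, an equivariant grading $\gamma$ when $n$ is even, and an equivariant antiunitary $J$, with the following properties.

1. The triple is regular. The eigenvalues of $D$ are $\pm(k+n/2)$, each with multiplicity $2^{\lfloor n/2\rfloor}\binom{k+n-1}{k}$, as on the round sphere [15].
2. The signs are those of KO-dimension $n$:
   - $J^2=1$ for $n\equiv0,1,6,7 \pmod 8$, and $J^2=-1$ otherwise;
   - $JD=-DJ$ for $n\equiv1\pmod4$, and $JD=DJ$ otherwise;
   - $J\gamma=(-1)^{n/2}\gamma J$ for even $n$.
3. For $b\in A$, both operators $q^{\pm D/2}J\pi(b)J^{-1}q^{\mp D/2}$ are bounded and commute exactly with $\pi(A)$.
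4. For $a,b\in A$,
$$[\pi(a),J\pi(b)J^{-1}]\in\mathcal I_0,\qquad [[D,\pi(a)],J\pi(b)J^{-1}]\in\mathcal I_1 .$$
5. The index pairing with a certain projection ($n$ even) or unitary ($n$ odd) in a matrix algebra over $A$ equals $\pm1$.

**Theorem B (optimality).** There are $a,b\in A$ of degree one and $c>0$ such that, for every equivariant antiunitary $\tilde J$ on $H$ and all large $k$,
$$\|[\pi(a),\tilde J\pi(b)\tilde J^{-1}]P_k\|\ge c\,q^k,\qquad \|[[D,\pi(a)],\tilde J\pi(b)\tilde J^{-1}]P_k\|\ge c\,k\,q^k .$$

Let $\mathcal M$ be the span of $1,F$ for odd $n$, and of $1,F,\gamma,\gamma F$ for even $n$.

**Theorem C (classification).** Every equivariant operator on the algebraic sum of the spaces $P_kH$ has the form $\tilde D=\sum_k d_kP_k$ with $d_k\in\mathcal M$. It has bounded commutators with $\pi(A)$ iff $\sup_k\|d_{k+1}-d_k\|<\infty$. In that case, the first-order condition for $(\tilde D,J)$ holds

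1. modulo compact operators iff $d_{k+1}-2d_k+d_{k-1}\to0$;
2. modulo smoothing operators iff $\tilde D=\alpha|D|+\beta+(\text{smoothing})$ for some $\alpha,\beta\in\mathcal M$.

### What is new

The main new result is Theorem A for all $n\ge5$, together with Theorems B and C in those dimensions. I have not found A(3) or Theorem B in the literature even for $n=2$. The obstruction stated in [1] is only that the commutant defect of one particular $J$ is nonzero.

For $n=2$, the decay rate $q^k$ of the commutant defect and the bounded-commutator criterion are in [2]. Theorem C(2) with $d_k\in\mathbb RF$ is the analogue in all dimensions of the uniqueness statement of [1]. By C(1), uniqueness fails if one asks only for compactness: take $\tilde D=D+F|D|^{1/2}$. Orientability, Poincaré duality and the dimension spectrum are not treated here.

As in [3,4], spinors are functions tensored with a spin module. The use of the classical spectrum was suggested by Connes and Landi [14]. Our proof rests on the observation that $q^{D-n/2}$ is the square of the braiding, and it builds $J$ from Drinfeld's unitarized braiding [13].

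## 2. Background

### The quantum group

The facts in this subsection are standard [11,12].

Let $r=\lfloor(n+1)/2\rfloor$. Weights lie in $\mathbb R^r$, with orthonormal basis $\varepsilon_i$, and $2\rho=(n-1,n-3,\dots)$. Put $C(\mu)=(\mu,\mu+2\rho)$. The generators of $U$ are $e_i$, $f_i=e_i^*$ and $K_i^{\pm1}$. Here $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)/2}$, and
$$\Delta e_i=e_i\otimes K_i+K_i^{-1}\otimes e_i .$$
Modules are orthogonal direct sums of the simple unitary modules $V_\mu$. Their characters and fusion rules are the classical ones.

For simple $X$ and $Y$, the module $X\otimes Y$ is generated by (highest weight vector)$\,\otimes\,$(lowest weight vector). Every highest weight vector of $X\otimes Y$ has a nonzero component in $X\otimes(\text{highest weight vector})$.

The braiding $c_{X,Y}:X\otimes Y\to Y\otimes X$ is natural and satisfies the hexagon identities. Moreover:

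- **(B1)** $c_{X,Y}^*=c_{Y,X}$.
- **(B2)** $c_{X,Y}(\xi\otimes\eta)=q^{(\mu,\nu)}\eta\otimes\xi$ if $\xi$ is a highest weight vector of weight $\mu$ and $\eta$ has weight $\nu$.
- **(B3)** $M_{X,Y}:=c_{Y,X}c_{X,Y}$ acts on $V_\nu\subset V_\lambda\otimes V_\mu$ by $q^{C(\nu)-C(\lambda)-C(\mu)}$.

Let $S$ be the spin module with highest weight $\omega=(\frac12,\dots,\frac12)$. For odd $n$, let $S'$ be the other half-spin module, with highest weight $\omega'=\omega-\varepsilon_r$. For even $n$, put $S'=S$ and $\omega'=\omega$. Both modules are minuscule, of dimension $2^{\lfloor n/2\rfloor}$. Thus $V_\mu\otimes S$ is the sum of the $V_{\mu+\eta}$, over the weights $\eta$ of $S$ with $\mu+\eta$ dominant. The dual $\bar S$ is $S'$ if $n\equiv1\pmod 4$, and $S$ otherwise.

### Antilinear maps

Let $\kappa$ be the antipode, and let $K$ act on weight $\mu$ by $q^{(\rho,\mu)}$. The map $\theta(h)=K\kappa(h)^*K^{-1}$ is an antilinear involutive $*$-automorphism of $U$ that reverses the coproduct. It sends $e_i,f_i,K_i$ to $-f_i,-e_i,K_i^{-1}$.

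An antilinear map $j$ of modules is *equivariant* if $jh=\theta(h)j$ for all $h\in U$. For antiunitaries this is the notion used in [1,2]. Indeed, $Th=\kappa(h)^*T$ holds iff $T'=TK^{-1}$ is equivariant. For invertible $T$, the operator $|T'|$ then commutes with $U$, and the antiunitary part of $T$ is the equivariant map $T'|T'|^{-1}$.

By Schur's lemma, a nonzero equivariant antilinear map between simple modules is a positive multiple of an antiunitary.

Fix an equivariant antiunitary $j_S:S\to\bar S$. On a minuscule module, $e_i$ and $f_i$ act by the classical matrices. So for $n\not\equiv1\pmod4$, the square $j_S^2$ is the classical sign
$$\epsilon_n=+1\quad(n\equiv0,6,7),\qquad \epsilon_n=-1\quad(n\equiv2,3,4)\pmod 8. \tag{1}$$

### The sphere

The $*$-algebra $A$ has generators $x_0=x_0^*,x_1,\dots,x_r$, with $x_0=0$ for odd $n$. The relations are
$$x_ix_j=qx_jx_i,\qquad x_i^*x_j=qx_jx_i^*\qquad(i<j),$$
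$$x_j^*x_j-x_jx_j^*=(1-q^2)\sum_{i<j}x_ix_i^*,\qquad \sum_i x_ix_i^*=1 .$$
This is the presentation in [5] with the generators rescaled, as in [4]. The element $x_0$ has weight $0$, and $x_j$ has weight $\varepsilon_{r+1-j}$ for $j\geq 1$. Put $z=x_r$. Then
$$z^*z-q^2zz^*=1-q^2,\qquad xz=qzx\quad\text{for }x\in\{x_i,x_i^*:i<r\}. \tag{2}$$

The algebra is graded by the parity of the degree. We use its harmonic decomposition ([9]; see also [10, §§IV, VI]). It says that $A=\bigoplus_{k\ge0}A_k$, where $A_k\cong V_{k\varepsilon_1}$ has highest weight vector $z^k$, and that $\bigoplus_{i\le k}A_i$ is the space of polynomials of degree at most $k$.

Let $\chi$ be the character with $\chi(z)=1$ and $\chi(x_i)=0$ for $i<r$. Composing the coaction with $\chi\otimes\mathrm{id}$ gives an equivariant $*$-homomorphism $A\to\mathcal O(SO_q(n+1))$. The image of $z^k$ has counit $1$, so the map is injective.

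The Haar state therefore restricts to a faithful invariant state $\varphi$ on $A$, and $\langle a,b\rangle=\varphi(a^*b)$ makes $A$ a unitary module. Left multiplications are bounded because $\sum x_ix_i^*=1$. Degree, parity and taking adjoints give $A_1A_k\subset A_{k+1}\oplus A_{k-1}$.

Define $ja=K\triangleright a^*$. This is an equivariant, antilinear, antimultiplicative involution that preserves each $A_k$. Hence it is antiunitary. It conjugates left multiplication by $y$ into right multiplication by $jy$, so right multiplications are bounded too. Note that $jz=q^{(1-n)/2}z^*$.

## 3. The Dirac operator and the grading

Let $H$ be the completion of $A\otimes S$, and put $\pi(a)(b\otimes t)=ab\otimes t$. This is a faithful equivariant representation. The constructions and lemmas of §§3–5, and Lemma 6, apply equally to $S'$, and we use the same notation there. Identities between unbounded operators are understood on $A\otimes S$.

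The fusion rule gives
$$A_k\otimes S=H_k^+\oplus H_{k-1}^-,\qquad H_k^+\cong V_{k\varepsilon_1+\omega},\quad H_k^-\cong V_{k\varepsilon_1+\omega'},\quad H^-_{-1}=0 .$$
Thus $H_k^+$ has degree $k$ and $H_k^-$ has degree $k+1$. Define the self-adjoint operator $D$ by
$$D=\pm\lambda_k\quad\text{on }H_k^\pm .$$
Weyl's dimension formula gives the multiplicities in A(1).

We have $C(k\varepsilon_1)=k(k+n-1)$ and $C(k\varepsilon_1+\omega)=C(k\varepsilon_1+\omega')=k(k+n)+C(\omega)$. By (B3), $M_{A,S}$ is $q^k$ on $H_k^+$ and $q^{-k-n}$ on $H_k^-$. That is,
$$M_{A,S}=q^{D-n/2}. \tag{3}$$

For $x\in A_1$, the operator $\pi(x)$ reverses parity. It changes the level by at most one, because tensoring with $A_1$ changes a highest weight by a weight of $A_1$. Hence
$$\pi(x)H_k^\pm\subset H_{k+1}^\pm\oplus H_{k-1}^\pm\oplus H_k^\mp . \tag{4}$$

**Lemma 1.** There is a parity-reversing unitary $\Gamma:A\otimes S\to A\otimes S'$ that commutes with $U$ and $\pi(A)$ and satisfies $\Gamma D=-D\Gamma$. For even $n$ it can be chosen with $\Gamma^2=1$.

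*Proof.* Take an isometric intertwiner $\iota:S\to A_1\otimes S'$, and put $\Gamma(a\otimes t)=\pi(a)\iota(t)$. This map commutes with $U$ and $\pi(A)$, and it changes the degree by $\pm1$. So it has a formal adjoint with the same properties.

The only copy of $S$ in the even part of $A\otimes S$ is $1\otimes S$, which generates $A\otimes S$ over $A$. Thus every parity-preserving operator commuting with $U$ and $\pi(A)$ is a scalar. Since $\iota$ is isometric, $\Gamma^*\Gamma=1$.

By highest weights and parity, $\Gamma$ maps $H_k^\pm$ onto $H_k^\mp$. So it is unitary and anticommutes with $D$. For even $n$, $\Gamma^2$ is a scalar, and we adjust the phase of $\iota$. ∎

For even $n$ we put $\gamma=\Gamma$.

## 4. An exact commutation relation

By (B1), $\sigma=M_{A,S}^{-1/2}c_{S,A}:S\otimes A\to A\otimes S$ is unitary. Let $R(y)$ be right multiplication by $y\in A$ on $S\otimes A$, and put
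$$y^\circ=\sigma R(y)\sigma^{-1},\qquad R_\pm(y)=q^{\pm D/2}\,y^\circ\,q^{\mp D/2}.$$
Write $c_+=c_{S,A}$ and $c_-=c_{A,S}^{-1}$.

**Lemma 2.** We have $R_\pm(y)(a\otimes t)=\pi(a)\,c_\pm(t\otimes y)$. In particular, $R_\pm(y)$ is bounded and commutes with $\pi(A)$.

*Proof.* Since $c_\pm=M_{A,S}^{\pm1/2}\sigma$, formula (3) gives $R_\pm(y)=c_\pm R(y)c_\pm^{-1}$.

The multiplication $\mathsf m$ of $A$ is an intertwiner. Naturality and the hexagon identity, for the braiding and for its reverse, give
$$c_\pm(1\otimes\mathsf m)=(\mathsf m\otimes1)(1\otimes c_\pm)(c_\pm\otimes1).$$
Apply this to $c_\pm^{-1}(a\otimes t)\otimes y$ to obtain the formula. It exhibits $R_\pm(y)$ as a finite matrix of right multiplications. ∎

**Lemma 3.** There is an equivariant antiunitary $I:A\otimes S\to A\otimes\bar S$ with
$$ID=DI,\qquad I\pi(y)I^{-1}=(jy)^\circ,\qquad I^{-1}\pi(y)I=(jy)^\circ .$$
If $\bar S=S$, then $I^2=\epsilon_n$.

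*Proof.* Given equivariant antiunitaries $j:X\to\bar X$ and $j:Y\to\bar Y$, the map $\tau(\xi\otimes\eta)=j\eta\otimes j\xi$ is an equivariant antiunitary. We claim that
$$\tau c_{X,Y}=c_{\bar Y,\bar X}\tau .$$
We may take $X$ and $Y$ simple. Both sides are equivariant. By (B2) they agree on the generating vector $\xi\otimes\eta$ with $\xi$ highest and $\eta$ lowest, since $j\eta$ is then highest. This proves the claim. So $\tau$ also intertwines the operators $M$ and the unitary parts of the braidings.

Use $j$ on $A$ and $j_S$ on $S$, and put $I=\sigma\tau$. By (B1) the unitary part of $c_{A,S}$ is $\sigma^{-1}$, so also $I=\tau\sigma^{-1}$. Hence $I^{-1}=\sigma\tau^{-1}$ is the same construction with $j_S^{-1}$ in place of $j_S$. If $\bar S=S$, this says $I^{-1}=\epsilon_nI$.

Since $I$ intertwines the operators $M$, formula (3) gives $ID=DI$. Finally, $\tau\pi(y)\tau^{-1}=R(jy)$ gives the conjugation formula for $I$, and likewise for $I^{-1}$. ∎

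## 5. Upper bounds

Let $x,y\in A_1$, $X=\pi(x)$ and $Y=y^\circ$. By (4) and Lemma 3,
$$X=X_1+X_0+X_{-1},\qquad Y=Y_1+Y_0+Y_{-1},$$
where the index is the change of level. The terms with index $\pm1$ commute with $F$. Those with index $0$ anticommute with $D$. Consequently
$$R_\pm(y)=Y_1q^{\pm F/2}+Y_{-1}q^{\mp F/2}+Y_0\,q^{\mp D}. \tag{5}$$

**Lemma 4.** The operators $X_0$, $Y_0$ and $[X_s,Y_t]$, for $s,t\in\{1,-1\}$, lie in $\mathcal I_0$.

*Proof.* By (5) and Lemma 2, both $Y_0q^{D}$ and $Y_0q^{-D}$ are bounded. So $Y_0\in\mathcal I_0$. Conjugating the corresponding statement on $A\otimes\bar S$ by $I$ gives $X_0\in\mathcal I_0$.

Put $X'=X_1+X_{-1}$. The part of the identity $[X,R_\pm(y)]=0$ that commutes with $F$ is
$$[X',Y_1]\,q^{\pm F/2}+[X',Y_{-1}]\,q^{\mp F/2}=-[X_0,\,Y_0q^{\mp D}] .$$
The right side lies in $\mathcal I_0$, because $X_0\in\mathcal I_0$ and $Y_0q^{\mp D}\in\mathcal B$.

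These are two linear equations for $[X',Y_1]$ and $[X',Y_{-1}]$. Their determinant $q^F-q^{-F}=(q-q^{-1})F$ is invertible. So both commutators lie in $\mathcal I_0$. Now separate the terms according to the change of level. ∎

**Proposition 5.** $(A,H,D)$ is a regular spectral triple. For $a,b\in A$,
$$[F,\pi(a)],\ [\pi(a),b^\circ]\in\mathcal I_0,\qquad [[D,\pi(a)],b^\circ]\in\mathcal I_1 .$$

*Proof.* We have
$$[F,X]=-2X_0F,\qquad [D,X]=(X_1-X_{-1})F-2X_0D,$$
and $X_0D\in\mathcal I_1$. Thus $[D,X]\in\mathcal B$. Since also $[F,Y]\in\mathcal I_0$, Lemma 4 gives all three inclusions for $a,b\in A_1$.

The Leibniz rule extends them to $A$, because $\mathcal I_0\subset\mathcal I_1$ are ideals of $\mathcal B$. It also gives $[D,\pi(A)]\subset\mathcal B$. The derivation $[|D|,\cdot\,]$ preserves $\mathcal B$, which proves regularity. ∎

## 6. The real structure and its signs

Put $Z=\pi(z)$ and $\Theta=1-ZZ^*$, so that $0\le\Theta\le1$. By (2), $1-Z^*Z=q^2\Theta$ and $\Theta Z=q^2Z\Theta$. Therefore
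$$(1-Z^*Z)Z^k=q^{2k+2}Z^k\Theta,\qquad Z^{*k}Z^k=\prod_{i=1}^k(1-q^{2i}\Theta). \tag{6}$$
The products converge in norm to an invertible positive operator. In particular, the powers $Z^k$ are uniformly bounded below, and $\|Z^k\xi\|$ has a positive limit for every $\xi\ne0$.

Let $t_\omega\in S$ be a unit highest weight vector, and let $w_0$ be a highest weight vector of $H_0^-$. Put
$$v_k=z^k\otimes t_\omega,\qquad w_k=Z^kw_0 .$$
The operator $Z$ sends highest weight vectors to highest weight vectors. By weight and parity, $v_k$ and $w_k$ are highest weight vectors of $H_k^+$ and $H_k^-$ respectively.

**Lemma 6.** We have $z^\circ=Z$ on all highest weight vectors.

*Proof.* By Lemma 2 and (B2), for $t\in S$ of weight $\nu$,
$$R_-(z)(a\otimes t)=q^{-\nu_1}\,az\otimes t. \tag{7}$$
Thus $R_-(z)v_0=q^{-1/2}Zv_0$.

The weight of $w_0\in A_1\otimes S$ has first coordinate $\frac12$. So $w_0$ is a sum of terms $z\otimes t$ with $\nu_1=-\frac12$ and terms $x\otimes t$ with $\nu_1=\frac12$ and $x$ as in (2). By (2) and (7), $R_-(z)w_0=q^{1/2}Zw_0$.

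Since $R_-(z)$ commutes with $Z$, we get $R_-(z)v_k=q^{-1/2}v_{k+1}$ and $R_-(z)w_k=q^{1/2}w_{k+1}$. The powers of $q$ cancel in $z^\circ=q^{D/2}R_-(z)q^{-D/2}$. ∎

If $n\not\equiv3\pmod4$, then $\bar S=S'$. In that case $L=\Gamma^{-1}I$ is an equivariant antiunitary on $H$ with $LD=-DL$.

**Lemma 7.** For $n\not\equiv3\pmod4$, we have $L^2=\epsilon_{n-2}$.

*Proof.* Lemma 3 gives
$$L^{-1}\pi(jz)L=z^\circ,\qquad L\,\pi(jz)L^{-1}=\Gamma^{-1}z^\circ\Gamma . \tag{8}$$
So $L^2z^\circ=\Gamma^{-1}z^\circ\Gamma L^2$. By Lemma 6, $L^2$ commutes with $Z$ on highest weight vectors. Since $L^2$ is an intertwiner commuting with $D$, it is one and the same unimodular scalar $\zeta$ on all the $H_k^+$. On $H_k^-=LH_k^+$ it equals $\bar\zeta$.

Identify $H_0^+$ with $S$, and write $S=S_+\oplus S_-$ according to whether $\nu_1=\frac12$ or $-\frac12$. Let $T:H_0^+\to H_0^-$ be the corresponding block of $Z$. By weights, $TS_+=0$. Also $T\neq0$, since otherwise $z\otimes S$, which generates $A_1\otimes S$, would lie in $H_1^+$.

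By (7), the block $H_0^+\to H_0^-$ of $z^\circ$ is $q^{(1-n)/2}T$. Since $jz=q^{(1-n)/2}z^*$, the first identity in (8) gives $T^*L=LT$ on $H_0^+$. Hence the antilinear map $\Lambda=LT:S\to S$ satisfies
$$\Lambda^2=T^*L^2T=\bar\zeta\,T^*T .$$

Let $U'=U_q(\mathfrak{so}(n-1))$ be generated by the $e_i,f_i,K_i^{\pm1}$ with $(\alpha_i,\varepsilon_1)=0$. Then $S_-$ is a simple spin module of $U'$. (For $n=2$, $U'=\mathbb C$ and $S_-$ is a line.) The element $z$ is $U'$-invariant, so $T$ commutes with $U'$.

Since $L$ negates weights, $\Lambda$ restricts to a nonzero $U'$-equivariant antilinear map of $S_-$ to itself. By (1), its square is a positive multiple of $\epsilon_{n-2}$. As $T^*T\ge0$, this forces $\zeta=\epsilon_{n-2}$. ∎

**Proof of Theorem A(1)–(4).** Put $J=L$ if $n\equiv1\pmod4$, and $J=I$ otherwise.

In the first case, $J^2=\epsilon_{n-2}$ and $JD=-DJ$. In the second, $J^2=\epsilon_n$ and $JD=DJ$. For even $n$, Lemma 7 says $(\gamma J)^2=\epsilon_{n-2}$, so
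$$J\gamma=\epsilon_{n-2}\epsilon_n\,\gamma J=(-1)^{n/2}\gamma J .$$
This proves A(2).

In all cases $J^{-1}=\pm J$, so Lemma 3 gives $J\pi(b)J^{-1}=J^{-1}\pi(b)J=(jb)^\circ$. Now A(3) is Lemma 2. Proposition 5 gives A(4) and completes A(1). ∎

## 7. The index: proof of Theorem A(5)

Conjugate the operator $\Gamma$ on $A\otimes\bar S$ by $\tau$. This gives an equivariant, parity-reversing unitary $u:S\otimes A\to S'\otimes A$ that commutes with right multiplications. So $u$ is left multiplication by a unitary matrix with entries in $A_1$. For even $n$ we have $u=u^*$.

Let $u$ act on $S\otimes H$ through $\pi$, and let $F$ and $\gamma$ act on the factor $H$. All of these commute with the tensor product action of $U$. The operators below are Fredholm by Proposition 5. They are block diagonal with respect to the isotypic components, which are finite-dimensional, so their indices can be computed block by block.

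Consider the equation
$$\mu=k\varepsilon_1+\omega+\eta,\qquad k\ge0,\quad\eta\in\{\pm\tfrac12\}^r,$$
for dominant $\mu$. For $\mu=0$ it has exactly one solution. For
$$\mu=m\varepsilon_1+\varepsilon_2+\dots+\varepsilon_{a+1}\qquad(m\ge1,\ 0\le a\le r-1) \tag{9}$$
it has exactly two. They have $k=m-1$ and $k=m$, and their vectors $\eta$ differ only in the first sign. For all other $\mu$ it has none.

**Odd $n$.** Let $P=(1+F)/2$. The pairing is the index of $PuP:S\otimes PH\to S'\otimes PH$. For $\mu$ as in (9), one of the two vectors $\eta$ is a weight of $S$ and the other is a weight of $S'$. So $V_\mu$ occurs once on each side. The trivial module occurs once, on one side only. The index is $\pm1$.

**Even $n$.** Let $p=(1+u)/2$ and $N_\mu=\operatorname{Hom}_U(V_\mu,S\otimes A\otimes S)$. The trace of $\gamma$ on $N_\mu$ vanishes, since $\gamma$ anticommutes with $F$. So the graded index of $pFp$ is
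$$\tfrac12\sum_\mu\dim V_\mu\cdot\operatorname{Tr}_{N_\mu}(\gamma u).$$
Here $\dim N_0=2$, and $\dim N_\mu=4$ for $\mu$ as in (9).

The involutions $\gamma$ and $u$ commute, and both anticommute with the parity operator $\Pi$. Thus the involution $\gamma u$ commutes with the anticommuting pair $\gamma,\Pi$, and its eigenspaces in $N_\mu$ have even dimension. So $N_0$ contributes $\pm1$ to the index. On every other $N_\mu$, the operator $\gamma u$ is traceless or scalar. It remains to exclude the scalar case.

Let $\xi\in S\otimes H^+_{m-1}$ be a highest weight vector of weight $\mu$, and suppose that $\xi':=\gamma\xi=\pm u\xi$. Since $\xi'\in S\otimes H_{m-1}^-\subset S\otimes A_m\otimes S$, formula (3) gives
$$(1\otimes M_{A,S})\,\xi'=q^{-(m+n-1)}\xi' .$$

Because $\mu_1=m$, the vector $\xi$ lies in $V\otimes S$, where $V\cong V_{(m-1)\varepsilon_1+\omega}$ is the top component of $S\otimes A_{m-1}$. So $\xi'\in uV\otimes S$. Put
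$$g(l)=C(\varepsilon_1+\dots+\varepsilon_l)=l(n+1-l).$$
Then $C(\mu)=m(m+n-1)+g(a+1)-n$, and (B3) gives
$$M_{S\otimes A,S}\,\xi'=q^{m-1+g(a+1)-2C(\omega)}\xi' .$$

The hexagon identities give
$$(1\otimes M_{A,S})^{-1}M_{S\otimes A,S}=(1\otimes c_{A,S})^{-1}(M_{S,S}\otimes1)(1\otimes c_{A,S}).$$
Also $S\otimes S=\bigoplus_{l=0}^rV_{\varepsilon_1+\dots+\varepsilon_l}$. Hence there is $l\le r$ with
$$V_\mu\subset V_{\varepsilon_1+\dots+\varepsilon_l}\otimes A_m,\qquad g(l)-g(a+1)=2m+n-2. \tag{10}$$

The inclusion forces $l\le a+2$. This is trivial for $n=2$, and in general it may be checked classically. A highest weight vector of weight $\mu$ in $\bigwedge^l\mathbb C^{n+1}\otimes A_m$ has a nonzero component $\psi\otimes z^m$. Here $\psi$ is an $\mathfrak{so}(n-1)$-highest weight vector of weight $\varepsilon_2+\dots+\varepsilon_{a+1}$. It lies in $\bigwedge^l\mathbb C^{n-1}\oplus\bigwedge^{l-2}\mathbb C^{n-1}$, so $a=\min(l,r-1)$ or $a=l-2$.

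Finally, $g$ increases on $[0,r]$, and $g(a+2)-g(a+1)=n-2a-2$. So $g(l)-g(a+1)\le n-2$. This contradicts (10), since $m\ge1$. ∎

## 8. Proof of Theorem B

Let $Q_k$ be the projection onto $E_k=\operatorname{span}(v_k,w_k)=Z^kE_0$, the space of highest weight vectors of level $k$.

**Lemma 8.** There is a constant $C_0$ such that every bounded operator $B$ satisfies
$$\|[Z,B]P_k\|\ge\|Q_kBQ_k\|-\|Q_{k+1}BQ_{k+1}\|-C_0\|B\|q^{2k}.$$

*Proof.* By (6) and the uniform lower bound on $Z^k$, we have $\|(1-Z^*Z)Q_k\|=O(q^{2k})$. So $Z:E_k\to E_{k+1}$ is a bijection that is isometric up to $O(q^{2k})$.

For $\xi\in E_k$ we have $(1-Q_k)Z^*(Z\xi)=(1-Q_k)(Z^*Z-1)\xi$. Hence $\|Q_{k+1}Z(1-Q_k)\|=O(q^{2k})$. Therefore
$$Q_{k+1}[Z,B]Q_k=Z\,Q_kBQ_k-Q_{k+1}BQ_{k+1}\,ZQ_k+O(\|B\|q^{2k}).$$
The triangle inequality finishes the proof. ∎

Let $y\otimes t_\omega$ be the component of $w_0$ in $A_1\otimes t_\omega$. It is nonzero, and $y$ has weight $\omega'-\omega$. For even $n$, normalize $w_0$ so that $y=x_0$.

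By Lemma 2 and (B2), $R_+(y)v_k=q^{(\omega,\omega'-\omega)}z^ky\otimes t_\omega$. Hence
$$\beta_k:=\frac{|\langle w_k,y^\circ v_k\rangle|}{\|w_k\|\,\|v_k\|}
=q^{\lambda_k+(\omega,\omega'-\omega)}\,\frac{\|Z^k(y\otimes t_\omega)\|^2}{\|Z^kw_0\|\,\|Z^kv_0\|}.$$
By (6), $\beta_k\sim c_1q^k$ with $c_1>0$.

The $2\times2$ matrix $Q_ky^\circ Q_k$ has zero diagonal, since $Y_0$ anticommutes with $F$. Its remaining entry vanishes for odd $n$, by weights. For even $n$ that entry has modulus $\beta_k$, because $y^\circ$ is self-adjoint. Thus
$$\|Q_ky^\circ Q_k\|=\beta_k,\qquad\|Q_k[D,y^\circ]Q_k\|=2\lambda_k\beta_k .$$

Take $a=jy$ and $b=z$, and let $\tilde J$ be any equivariant antiunitary. Then $\tilde J^{-1}=WJ$ for a unitary intertwiner $W$, which commutes with all $P_k$ and $Q_k$. Conjugating by $\tilde J^{-1}$ shows that the two norms in Theorem B equal $\|[Z,B]P_k\|$, for $B=Wy^\circ W^*$ and $B=W[D,y^\circ]W^*$ respectively.

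By Lemma 8 they are at least
$$\beta_k-\beta_{k+1}-O(q^{2k})\sim c_1(1-q)\,q^k$$
and
$$2\lambda_k\beta_k-2\lambda_{k+1}\beta_{k+1}-O(q^{2k})\sim2c_1(1-q)\,k\,q^k ,$$
uniformly in $\tilde J$. ∎

## 9. Proof of Theorem C

Modules of different levels are inequivalent. The modules $H_k^+$ and $H_k^-$ are inequivalent for odd $n$, and they are exchanged by $\gamma$ for even $n$. Schur's lemma gives $\tilde D=\sum d_kP_k$ with $d_k\in\mathcal M$.

The algebra $\mathcal M$ commutes with $X_{\pm1}$ and $Y_{\pm1}$. (It contains $\gamma$ for even $n$, and $\gamma$ commutes with $Y$ because $J\gamma=\pm\gamma J$.) It acts faithfully, hence isometrically, on each $E_k$.

Put $\delta_k=d_{k+1}-2d_k+d_{k-1}$. On $E_k$ we have $z^\circ=Z$ by Lemma 6, and $Z$ agrees there with its level-raising part. Therefore
$$[\tilde D,Z]Q_k=Z(d_{k+1}-d_k)Q_k,\qquad [[\tilde D,Z],z^\circ]Q_k=Z^2\delta_{k+1}Q_k. \tag{11}$$
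Since $Z$ is bounded below, bounded commutators force $\sup_k\|d_{k+1}-d_k\|<\infty$.

Conversely, assume that this supremum is finite. Then $\|d_k\|=O(k)$, so $[\tilde D,X_0]\in\mathcal I_1$. For $s=\pm1$ we have $[\tilde D,X_s]P_k=X_s(d_{k+s}-d_k)P_k$. So $[\tilde D,\pi(A)]\subset\mathcal B$.

For $s,t\in\{1,-1\}$ and $k\ge2$,
$$[[\tilde D,X_s],Y_t]P_k=X_sY_t\,(d_{k+s+t}-d_{k+s}-d_{k+t}+d_k)P_k+[X_s,Y_t](d_{k+s}-d_k)P_k .$$
The first bracket is $\delta_{k+1}$, $-\delta_k$ or $\delta_{k-1}$. By Lemma 4,
$$\|[[\tilde D,X],Y]P_k\|=O\Big(\max_{|i-k|\le1}\|\delta_i\|+kq^k\Big). \tag{12}$$

The compact elements of $\mathcal B$ form an ideal containing $\mathcal I_1$, and so do the smoothing elements. By (11), (12) and the Leibniz rule, the first-order condition holds modulo compact operators iff $\delta_k\to0$. It holds modulo smoothing operators iff $\delta_k$ decays rapidly. Summing twice, the latter is equivalent to $d_k-\alpha\lambda_k-\beta$ decaying rapidly for some $\alpha,\beta\in\mathcal M$. ∎
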